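\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\W{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Calder\'on's problem with finitely many measurements]{A Short Proof of Uniqueness for Calder\'on's Problem\\ with Finitely Many Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Alberti and Santacesaria: in dimension at least three, a bounded Schr\"odinger potential lying in a known finite dimensional space $\W$ is determined by finitely many boundary measurements. The proof uses Green's formula, Fourier series and the equivalence of norms on $\W$, and it shows that $\dim\W$ measurements always suffice. Lipschitz stability and the corresponding statement for conductivities follow in a few lines. A variant of the argument produces one explicit boundary datum that is enough by itself.
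\end{abstract}

\maketitle

\section{Introduction and main results}
Let $\Omega\subseteq\R^d$, $d\ge3$, be a bounded Lipschitz domain. To a real or complex potential $q\in L^\infty(\Omega)$ we associate the Schr\"odinger equation
\begin{equation}\label{eq:schr}
(-\Delta+q)u=0\qquad\text{in }\Omega.
\end{equation}
Suppose that
\begin{equation}\label{hyp:dir}
u=0\text{ is the only solution of \eqref{eq:schr} in }H^1_0(\Omega).
\end{equation}
Then each $f\in H^{1/2}(\partial\Omega)$ is the trace of exactly one solution $u\in H^1(\Omega)$, and the Dirichlet-to-Neumann (DN) map $\Lambda_q\colon H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is given by
\begin{equation}\label{def:DN}
\langle\Lambda_qf,\varphi|_{\partial\Omega}\rangle=\int_\Omega(\nabla u\cdot\nabla\varphi+qu\varphi)\,dx,\qquad\varphi\in H^1(\Omega).
\end{equation}
Pairings and dot products are bilinear throughout.

\subsection{Global uniqueness}
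A boundary measurement is a pair $(f,\Lambda_qf)$. Sylvester and Uhlmann \cite{SU} proved that all the measurements together determine $q$. Alberti and Santacesaria \cite{AS} proved that finitely many are enough if $q$ lies in a known finite dimensional subspace $\W\subseteq L^\infty(\Omega)$. The purpose of this note is to give a simpler proof of their theorem. For $R>0$ we write
\[
\W_R=\{q\in\W:\ \norm{q}_\infty\le R\text{ and \eqref{hyp:dir} holds}\}.
\]

\begin{theorem}\label{theo:main}
Let $\W\subseteq L^\infty(\Omega)$ be a real or complex subspace of finite dimension $N$. For every $R>0$ and $q_1\in\W_R$ one can find $f_1,\dots,f_N\in H^{1/2}(\partial\Omega)$ such that, for all $q_2\in\W_R$:
\begin{center}
$\Lambda_{q_1}f_l=\Lambda_{q_2}f_l$ for $l=1,\dots,N$\quad implies\quad $q_1=q_2$.
\end{center}
\end{theorem}

This is \cite[Theorem~1]{AS}, with the additional information that the number of measurements, which there is some integer depending only on $\W$, may be taken to be $\dim\W$.

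\begin{remark}\label{rem:K}
Put $\hat h(k)=|\Omega|^{-1}\int_\Omega h\,e^{-ik\cdot x}dx$. The space $\W$ enters the proof only through a choice of frequencies $k_1,\dots,k_N\in\R^d$ and of a constant $K\ge1$ such that
\begin{equation}\label{eq:sampling}
\norm{h}_\infty\le K\max_{1\le l\le N}|\hat h(k_l)|,\qquad h\in\W.
\end{equation}
Such a choice always exists, and Section~\ref{sec:examples} makes it explicit in two cases.
\end{remark}

As in \cite{AS}, there is a consequence for Calder\'on's problem \cite{Calderon}, in which the equation is $\operatorname{div}(\sigma\nabla u)=0$ and the DN map is $\Lambda_\sigma\colon u|_{\partial\Omega}\mapsto\sigma\partial_\nu u|_{\partial\Omega}$. For $\lambda>1$, let $\Sigma_\lambda$ be the set of those $\sigma\in W^{2,\infty}(\Omega)$ that equal $1$ near $\partial\Omega$ and satisfy $\lambda^{-1}\le\sigma\le\lambda$ and $q_\sigma:=\Delta\sqrt\sigma/\sqrt\sigma\in\W$.

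\begin{corollary}\label{cor:uni}
Let $N=\dim\W$. For every $\lambda>1$ and $\sigma_1\in\Sigma_\lambda$ one can find $f_1,\dots,f_N\in H^{1/2}(\partial\Omega)$ such that, for all $\sigma_2\in\Sigma_\lambda$:
\begin{center}
$\Lambda_{\sigma_1}f_l=\Lambda_{\sigma_2}f_l$ for $l=1,\dots,N$\quad implies\quad $\sigma_1=\sigma_2$.
\end{center}
\end{corollary}

We know of two earlier routes to this kind of uniqueness with $N$ independent of $R$. The proof in \cite{AS} introduces a nonlinear Fourier transform built from complex geometrical optics (CGO) solutions. It shows, by $L^p$ estimates, that the nonlinear part is a contraction, truncates the transform by means of a balancing condition, and returns to the measurements through the boundary integral equation of Novikov and Nachman \cite{Novikov,Nachman}. The second route starts from uniqueness for the full DN map and shows by a dimension count that random data work almost surely. Alberti, Poletti, Sanna and Santacesaria \cite{APSS} do this with subanalytic geometry. Alberti, Sanna and Santacesaria \cite{ASS} use the implicit function theorem and Hausdorff dimension, and reach a single measurement by exploiting the infinite rank of $\Lambda_{q_1}-\Lambda_{q_2}$; see also Harrach \cite{Harrach26}. These results go further than Theorem~\ref{theo:main}, since they allow nonlinear classes and their data do not depend on the unknown. Other results with finitely many measurements, for special classes of coefficients or on a fixed compact set of unknowns, are in \cite{Harrach19,AS2,AS3,RS,Carstea}.

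Applied to $\W=\operatorname{span}\{q_1,q_2\}$, Theorem~\ref{theo:main} gives back the theorem of Sylvester and Uhlmann. Our proof needs only the two tools of their classical argument, namely an integral identity and CGO solutions with an $L^2$ remainder bound. Both are proved below, and nothing from the papers above is assumed.

\subsection{Lipschitz stability and a single measurement}
The inequality that proves Theorem~\ref{theo:main} is also a stability estimate.

\begin{theorem}\label{theo:stab}
Let $k_l$ and $K$ be as in \eqref{eq:sampling}, and put $\kappa=\max_l|k_l|$. The data in Theorem~\ref{theo:main} can be chosen so that, for all $q_2\in\W_R$,
\[
\norm{q_1-q_2}_\infty\le CKe^{C(KR+\kappa)}\max_{1\le l\le N}\norm{\Lambda_{q_1}f_l-\Lambda_{q_2}f_l}_{H^{-1/2}(\partial\Omega)},
\]
where $C$ depends only on $\Omega$.
\end{theorem}

With a little more work, the $N$ data can be merged into one. That one measurement suffices is known for random data \cite{ASS}. The point here is that the datum is an explicit sum of traces of CGO solutions.

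\begin{theorem}\label{theo:single}
Let $\W\subseteq L^\infty(\Omega)$ be a finite dimensional subspace. For every $R>0$ and $q_1\in\W_R$ there are $f\in H^{1/2}(\partial\Omega)$ and $C>0$ such that
\[
\norm{q_1-q_2}_\infty\le C\norm{\Lambda_{q_1}f-\Lambda_{q_2}f}_{H^{-1/2}(\partial\Omega)},\qquad q_2\in\W_R.
\]
\end{theorem}

The idea behind Theorem~\ref{theo:main} is the following. As in \cite{AS}, we apply traces of CGO solutions for $q_1$. We then test the difference of the responses against CGO solutions for $q_2$, which need not be measured or known. This gives $N$ Fourier coefficients of $q_1-q_2$, with an error that is a small multiple of $\norm{q_1-q_2}_\infty$ itself. By \eqref{eq:sampling} the error can be absorbed, so no limit has to be taken.

Estimating a Fourier coefficient with CGO solutions of finite parameter goes back to Alessandrini \cite{Alessandrini}. The closest argument to ours is that of Liimatainen, Salo and Trad \cite{LST}. They absorb the error in the same way to bound the low Fourier modes of a bandlimited or analytic difference of potentials in terms of the full DN maps. What we add is the observation that, with frequencies adapted to $\W$, the absorption works for any subspace and involves only $\dim\W$ inputs, none of which depends on $q_2$.

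\subsection{Open questions and comments}
\begin{itemize}[leftmargin=10pt]
\item Our data depend on $q_1$ and $R$, as do those of \cite{AS}. In view of \cite{ASS}, one would like an explicit datum that depends on neither.
\item The stability theorem of \cite{AS}, with constant $e^{CN^{1/2+\alpha}}$ for some $N$ depending on $\W$, follows formally from Theorem~\ref{theo:stab} by appending zero data until $N\ge(K+\kappa)^2$. For a given $N$, however, the constant of \cite{AS} can be better than ours; see Section~\ref{sec:examples}.
\item We do not treat the reconstruction algorithm of \cite{AS}, nor the case $d=2$.
\end{itemize}

\subsection{Structure of the paper}
The proof of Theorem~\ref{theo:main} occupies the first part of Section~\ref{sec:proofs}, and the rest of that section derives Theorem~\ref{theo:stab} and Corollary~\ref{cor:uni}. Theorem~\ref{theo:single} is proved in Section~\ref{sec:single}, and Section~\ref{sec:examples} contains the examples.

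\section{Proofs}\label{sec:proofs}
We may assume that $\W\ne\{0\}$. Fix $\rho>0$ with $\Omega\subseteq B(0,\rho)$, and write $\norm{g}=|\Omega|^{-1/2}\norm{g}_{L^2(\Omega)}$, so that $\norm{1}=1$.

Let $q_1,q_2$ satisfy \eqref{hyp:dir}, let $u,v\in H^1(\Omega)$ solve \eqref{eq:schr} for $q_1$ and $q_2$ respectively, and put $f=u|_{\partial\Omega}$. Alessandrini's identity \cite{Alessandrini} states that
\begin{equation}\label{eq:alessandrini}
\langle\Lambda_{q_1}f-\Lambda_{q_2}f,v|_{\partial\Omega}\rangle=\int_\Omega(q_1-q_2)\,uv\,dx.
\end{equation}
Indeed, if $w$ is the solution for $q_2$ with trace $f$, then by \eqref{def:DN} the two sides differ by $\int_\Omega(\nabla(u-w)\cdot\nabla v+q_2(u-w)v)\,dx$, which vanishes because $u-w\in H^1_0(\Omega)$.

The next lemma provides the CGO solutions of \cite{SU}. The proof is H\"ahner's \cite{Hahner}.

\begin{lemma}\label{lem:cgo}
Let $\norm{q}_\infty\le R$ and $0<\delta\le1$, and let $\zeta\in\C^d$ satisfy $\zeta\cdot\zeta=0$ and $|\Re\zeta|\ge\rho R/\delta$. Then \eqref{eq:schr} has a solution $e^{\zeta\cdot x}(1+r)\in H^1(\Omega)$ with $\norm{r}\le\delta$.
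\end{lemma}

\begin{proof}
Rotate the coordinates so that $\Re\zeta=\tau e_1$ with $\tau>0$, and extend $q$ by zero to $Q=(-\rho,\rho)^d\supseteq\Omega$. Since $\zeta\cdot\zeta=0$, it is enough to solve $(\Delta+2\zeta\cdot\nabla)r=q(1+r)$ in $Q$. The functions $e^{in\cdot x}$, $n\in\frac\pi\rho(\Z^d+\frac12e_1)$, form an orthogonal basis of $L^2(Q)$. The operator $\Delta+2\zeta\cdot\nabla$ multiplies $e^{in\cdot x}$ by $p(n)=-|n|^2+2i\zeta\cdot n$, and
\[
|p(n)|\ge|\Im p(n)|=2\tau|n_1|\ge\pi\tau/\rho\ge\pi R/\delta.
\]
Dividing the coefficients by $p(n)$ therefore defines a right inverse $G$ on $L^2(Q)$ of norm at most $\delta/(\pi R)$. It takes values in $H^2(Q)$, because $|p(n)|\sim|n|^2$ as $|n|\to\infty$. The map $r\mapsto G(q(1+r))$ is then a contraction of $L^2(Q)$. Its fixed point solves the equation and satisfies $\norm{r}_{L^2(Q)}\le\frac\delta\pi(|\Omega|^{1/2}+\norm{r}_{L^2(Q)})$, whence $\norm{r}\le\delta$.
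\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\emph{The frequencies.} If $h\ne0$, then $\hat h(k)\ne0$ for some $k\in\R^d$. So we can choose $k_1,\dots,k_N$ in turn in such a way that each condition $\hat h(k_l)=0$ lowers the dimension of the subspace of $\W$ defined by the previous ones, as long as that subspace is not $\{0\}$. Then $h\mapsto\max_l|\hat h(k_l)|$ is a norm on $\W$, and the equivalence of norms gives \eqref{eq:sampling}.

\emph{The data.} Put $\delta=1/(6K)$ and $t=\rho R/\delta$. Since $d\ge3$, there are orthonormal vectors $\xi_l,\eta_l\in\R^d$ orthogonal to $k_l$. The vectors
\[
\zeta_l^\pm=-\tfrac i2k_l\pm\Bigl(\sqrt{t^2+|k_l|^2/4}\;\eta_l+it\xi_l\Bigr)
\]
satisfy $\zeta_l^\pm\cdot\zeta_l^\pm=0$, $|\Re\zeta_l^\pm|\ge t$ and $\zeta_l^++\zeta_l^-=-ik_l$. Let $u_l=e^{\zeta_l^+\cdot x}(1+r_l)$ be the solution for $q_1$ given by Lemma~\ref{lem:cgo}, and set $f_l=u_l|_{\partial\Omega}$.

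\emph{The estimate.} Take $q_2\in\W_R$ and put $h=q_1-q_2\in\W$. Let $v_l=e^{\zeta_l^-\cdot x}(1+s_l)$ be the solution for $q_2$ given by Lemma~\ref{lem:cgo}. Then $u_lv_l=e^{-ik_l\cdot x}(1+r_l+s_l+r_ls_l)$, so the Cauchy--Schwarz inequality gives
\[
\Bigl|\hat h(k_l)-\frac1{|\Omega|}\int_\Omega h\,u_lv_l\,dx\Bigr|\le(2\delta+\delta^2)\norm{h}_\infty\le\frac{\norm{h}_\infty}{2K}.
\]
Insert this in \eqref{eq:sampling}, move $\frac12\norm{h}_\infty$ to the left, and use \eqref{eq:alessandrini}. The result is
\begin{equation}\label{eq:key}
\norm{q_1-q_2}_\infty\le\frac{2K}{|\Omega|}\max_{1\le l\le N}\bigl|\langle\Lambda_{q_1}f_l-\Lambda_{q_2}f_l,v_l|_{\partial\Omega}\rangle\bigr|.
\end{equation}
If the $N$ measurements agree, the right hand side is zero and $q_1=q_2$.
\end{proof}

\begin{remark}
The proof uses $q_1-q_2\in\W$, but not that either potential lies in $\W$. Hence it also applies to affine spaces $q_0+\W$ with $q_0\in L^\infty(\Omega)$.
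\end{remark}

Stability only requires a bound for the test functions in \eqref{eq:key}.

\begin{proof}[Proof of Theorem~\ref{theo:stab}]
In the proof of Lemma~\ref{lem:cgo} we have $|\Im\zeta|=\tau$ and $|n|\ge\pi/(2\rho)$. If $|n|\le4\tau$, then $|p(n)|\ge\pi\tau/\rho$. Otherwise $|p(n)|\ge|n|^2-2\tau|n|\ge|n|^2/2$. In both cases $|n|\le2\rho|p(n)|$, so $\norm{\nabla r}\le2\rho\norm{q(1+r)}\le4\rho R\le4\tau$. By the trace theorem,
\begin{equation}\label{eq:trace}
\norm{e^{\zeta\cdot x}(1+r)}_{H^{1/2}(\partial\Omega)}\le Ce^{C|\Re\zeta|},
\end{equation}
with $C$ depending only on $\Omega$. Apply this to $v_l$ in \eqref{eq:key}, noting that $|\Re\zeta_l^-|\le6K\rho R+\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uni}]
We first check that the potentials $q_\sigma$, $\sigma\in\Sigma_\lambda$, are bounded by some $R$. If not, there are $\sigma_n\in\Sigma_\lambda$ with $m_n=\norm{q_{\sigma_n}}_\infty\to\infty$. Along a subsequence, $q_{\sigma_n}/m_n\to h\ne0$ in $\W$ and $\sqrt{\sigma_n}\rightharpoonup w\ge\lambda^{-1/2}$ weakly in $L^2(\Omega)$. Passing to the limit, in the sense of distributions, in $\Delta\sqrt{\sigma_n}/m_n=(q_{\sigma_n}/m_n)\sqrt{\sigma_n}$ gives $hw=0$, a contradiction.

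The substitution $u\mapsto\sqrt\sigma\,u$ turns the conductivity equation into \eqref{eq:schr} with $q=q_\sigma$. Thus $q_\sigma\in\W_R$, and $\Lambda_\sigma=\Lambda_{q_\sigma}$ because $\sigma=1$ near $\partial\Omega$. With the data of Theorem~\ref{theo:main}, equal measurements give $q_{\sigma_1}=q_{\sigma_2}$. Then $\sqrt{\sigma_1}$ and $\sqrt{\sigma_2}$ solve the same equation \eqref{eq:schr} with boundary value $1$, so they coincide.
\end{proof}

\section{A single measurement}\label{sec:single}
To superpose CGO solutions we give them all the same growth $e^{tx_1}$, so that the cross terms merely oscillate. The Fourier transform is then replaced by a Fourier--Laplace transform. Fixing a linear weight and varying the transversal phase is a familiar device; see \cite{DKSU}.

\begin{proof}[Proof of Theorem~\ref{theo:single}]
Write $x=(x_1,x')$. For $\omega,k\in\R^{d-1}$ with $|\omega|=1$, put
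\[
E_{\omega,k}(x)=e^{-(\omega\cdot k)x_1-ik\cdot x'}.
\]
Suppose that $\int_\Omega hE_{\omega,k}\,dx=0$ for all $\omega$ and $k$. Since $d\ge3$, for fixed $k\ne0$ the numbers $\omega\cdot k$ fill the interval $[-|k|,|k|]$. The entire function $z\mapsto\int_\Omega h\,e^{-zx_1-ik\cdot x'}dx$ vanishes there, hence everywhere, and so $\hat h=0$ and $h=0$. As in the proof of Theorem~\ref{theo:main}, we can therefore choose pairs $(\omega_l,k_l)$, $1\le l\le N=\dim\W$, and $K>0$ with
\begin{equation}\label{eq:sampling2}
\norm{h}_\infty\le K\max_l\Bigl|\int_\Omega hE_{\omega_l,k_l}\,dx\Bigr|,\qquad h\in\W.
\end{equation}
Let $S$ be the set of distinct vectors among the $\omega_l$. For large $t$, Lemma~\ref{lem:cgo} gives solutions
\[
u=\sum_{\omega\in S}e^{t(x_1+i\omega\cdot x')}(1+r_\omega),\qquad
v_l=e^{-|t\omega_l+k_l|x_1-i(t\omega_l+k_l)\cdot x'}(1+s_l)
\]
for $q_1$ and for $q_2\in\W_R$ respectively, with $\norm{r_\omega}+\norm{s_l}=O(1/t)$ uniformly in $q_2$. Since $|t\omega_l+k_l|-t\to\omega_l\cdot k_l$ as $t\to\infty$,
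\[
uv_l-E_{\omega_l,k_l}\sum_{\omega\in S}e^{it(\omega-\omega_l)\cdot x'}\longrightarrow0\qquad\text{in }L^1(\Omega),
\]
uniformly in $q_2$. Multiply by $h\in\W$ and integrate. The terms with $\omega\ne\omega_l$ tend to zero by the Riemann--Lebesgue lemma, uniformly for $\norm{h}_\infty\le1$ because $\W$ is finite dimensional. Hence we can fix $t$, independently of $q_2$, so that
\[
\Bigl|\int_\Omega hE_{\omega_l,k_l}\,dx-\int_\Omega h\,uv_l\,dx\Bigr|\le\frac{\norm{h}_\infty}{2K},\qquad h\in\W,\quad1\le l\le N.
\]
Put $f=u|_{\partial\Omega}$ and $h=q_1-q_2$. By \eqref{eq:sampling2} and \eqref{eq:alessandrini},
\[
\norm{q_1-q_2}_\infty\le2K\max_l\bigl|\langle\Lambda_{q_1}f-\Lambda_{q_2}f,v_l|_{\partial\Omega}\rangle\bigr|,
\]
and \eqref{eq:trace} bounds the traces of the $v_l$ uniformly in $q_2$.
\end{proof}

\section{Examples of subspaces $\W$}\label{sec:examples}
We compute $k_l$ and $K$ in \eqref{eq:sampling} for two subspaces, with $\Omega=(0,1)^d$. In both cases Theorem~\ref{theo:stab} gives the Lipschitz constant $e^{CN}$, with $C$ depending only on $d$ and $R$.

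\subsection{Bandlimited potentials}
Let $\W$ be spanned by the functions $e^{2\pi ij\cdot x}$ with $j\in\Z^d$ and $\max_\nu|j_\nu|\le B$. Taking the frequencies $2\pi j$ and expanding $h$ in this basis gives $K=N$. Here \cite{AS} also uses $\dim\W$ measurements, and obtains the smaller constant $e^{CN^{1/2+\alpha}}$ for every $\alpha>0$.

\subsection{Piecewise constant potentials}
Divide $\Omega$ into the $N=m^d$ cubes $(a+[0,1]^d)/m$, $a\in\{0,\dots,m-1\}^d$, and let $\W$ consist of the functions $h$ that take a constant value $c_a$ on each cube. For the $N$ vectors $j\in\Z^d\cap(-m/2,m/2]^d$ we have
\[
\hat h(2\pi j)=\frac{\beta_j}{N}\sum_ac_ae^{-2\pi ij\cdot a/m},\qquad
\beta_j=\int_{[0,1]^d}e^{-2\pi ij\cdot y/m}dy,\qquad|\beta_j|\ge(2/\pi)^d.
\]
Inverting the discrete Fourier transform gives \eqref{eq:sampling} with $K=(\pi/2)^dN$. For comparison, the sufficient number of measurements found in \cite{AS} for $M$ boxes is of order $M^4$ up to logarithms, whereas Theorem~\ref{theo:main} needs $M$ for any $M$ disjoint measurable cells.

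\end{document}
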